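# A short proof of Yamaguchi's theorem on BCM-regular Fermat hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamaguchi gave sufficient conditions and necessary conditions for $\mathbb Z_p[[x_0,\dots,x_n]]/(x_0^d+\dots+x_n^d)$ to be BCM-regular. His proof expands $p$-power roots to high order and treats the conditions separately. We give a short proof that uses no such expansions. It yields one numerical criterion that is necessary and sufficient, for every prime and every diagonal hypersurface in at least three variables.

## 1. Introduction

Fix a prime $p$. Let $(R,\mathfrak m)$ be a Noetherian local domain of mixed characteristic $(0,p)$, with absolute integral closure $R^+$. A *BCM $R^+$-algebra* is an $R^+$-algebra $B$ with $\mathfrak mB\ne B$ on which every system of parameters of $R$ is a regular sequence.

Suppose that $R$ is complete and Gorenstein. It is *$+$-regular* if $R\to R^+$ is pure. It is *BCM-regular* if $R\to B$ is pure for every perfectoid BCM $R^+$-algebra $B$ [MS]. Either condition forces $R$ to be normal.

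### Known results

The following is the main theorem of [Ya].

**Theorem 1** (Yamaguchi [Ya, Theorems 1.1 and 4.11]). *Let $n\ge2$, $d\ge1$ and $R=\mathbb Z_p[[x_0,\dots,x_n]]/(x_0^d+\dots+x_n^d)$.*

1. *$R$ is BCM-regular in each of the following cases.*
   - (a) *$d\le\min\{n,p\}$.*
   - (b) *$d\le n$, and for some integer $1\le a\le p-1$ one of the following holds:* (i) $n=\lfloor (p^2-1)/a\rfloor$; (ii) $an=p^2-p$; (iii) $an=p^2-p-1$; (iv) $an=p^2-a-1$.
2. *$R$ is not $+$-regular in each of the following cases.*
   - (a) *$d>n$.*
   - (b) *$d\ge p^2$.*
   - (c) *$\lceil p^2/(a+1)\rceil\le d\le n\le\lfloor (p^2-p-1)/a\rfloor-1$ for some integer $1\le a\le p-1$.*

To our knowledge, the proof in [Ya] is the only one available. It derives expansions of the roots $f^{1/p^e}$ of a power series $f$ in terms of a Frobenius lift $\phi$ and its $p$-derivation [Ya, §3], and refines them to terms involving $\phi^{-5}$ [Ya, Lemma 4.7]. Six separate propositions then multiply these expansions and track the surviving terms. Part 2(a) uses a comparison with multiplier ideals and Reid's criterion for canonical singularities.

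Yoshikawa's splitting-order sequences [Yo1] give an overlapping result. For Fermat hypersurfaces, [Yo2, §2] gives BCM-regularity when $d\le n$, $p\nmid d$ and $(n+1-d)p^2+(p-n)d+n+1>0$. For $d=n$ this requires $n\le 2p$, whereas Theorem 1 reaches $n=p^2-1$.

### What is new

We replace the expansions and the six propositions by one divisibility argument. It proves a complete classification.

**Theorem 2.** *Let $n\ge2$, let $d_0,\dots,d_n\ge1$, and let $R=\mathbb Z_p[[x_0,\dots,x_n]]/(x_0^{d_0}+\dots+x_n^{d_n})$. Put*
$$e_j=p^j-1-\sum_{i=0}^n\Big\lfloor\frac{p^j-1}{d_i}\Big\rfloor,\qquad c_j=\max\{e_j,0\},\qquad \sigma=\sum_{j\ge1}\frac{c_j}{p^j}.$$
*The following are equivalent:*

- (i) *$R$ is BCM-regular;*
- (ii) *$R$ is $+$-regular;*
- (iii) *$\sum_{i=0}^n1/d_i>1$ and $\sigma<1$.*

**Corollary 3.** *If all $d_i$ equal $d$, these conditions hold if and only if $d\le n$ and $pc_2+c_3<p^2$.*

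Theorem 1 follows from Corollary 3 by a few lines of arithmetic. So do the three cases with $p=5$ left open in [Ya]. For $p=2$, a classification of diagonal hypersurfaces by an explicit list is given in [Ya, §5.3].

### The idea

As in [Ya, Proposition 2.7], one must decide whether a fractional power $f^t$ of $f=\sum_{i\ge1}x_i^{d_i}$ lies in $(p,x_1,\dots,x_n)B$. We lift $f^t$ to Fontaine's ring $A=W(B^\flat)$, which has a sequence of evaluation maps $\theta_0,\theta_1,\dots\colon A\to B$.

Modulo the variables, the lift vanishes to order at least $c_j$ at $\theta_j$, by the pigeonhole principle. These zeros contribute a factor $p^\sigma$ to its value at $\theta_0$, and a factor $p^{\sum c_j}$ to its value at $\theta_k$ for large $k$. Any further divisibility at $\theta_0$ would give a further factor $p$ at $\theta_k$. One multinomial coefficient rules this out.

Using prisms such as $A$ to obtain a Frobenius is a familiar idea [B, Yo1], and products of Frobenius twists of $\ker\theta_0$ occur in [BMS, §3]. The numbers $c_j$ count base-$p$ carries, which also govern the results of Hernández [H] and of [Ya, §5.1]. A series of the same shape as $\sigma$ appears in [Yo1, Theorem A].

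## 2. Standard facts

We use the following general facts, and no result of [Ya].

**(F1)** Let $T$ be an excellent local domain of mixed characteristic $(0,p)$. The $p$-adic completion $\widehat{T^+}$ is a BCM $T^+$-algebra ([B]; [BMP+, Corollary 2.10]), and it is perfectoid [BIM, Example 3.8]. Since $\widehat{T^+}/p=T^+/p$, every system of parameters of $T$ beginning with $p$ is a regular sequence on $T^+$. This theorem of Bhatt is also an input to [Ya].

**(F2)** A BCM algebra $B$ over a regular local ring $S$ is faithfully flat [HH, 6.7]. Thus $IB\cap S=I$ for every ideal $I\subseteq S$.

**(F3)** (See [BMS, §§3.1–3.2], in particular Lemma 3.10 and Remark 3.11.) Let $B$ be perfectoid. The ring $A=W(B^\flat)$ has a Frobenius automorphism $\varphi$ and a surjection $\theta\colon A\to B$. An element $b\in B$ with a chosen compatible system of $p$-power roots gives an element $[b^\flat]\in A$ with
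$$\varphi([b^\flat])=[b^\flat]^p,\qquad \theta(\varphi^j([b^\flat]))=b^{p^j}\quad(j\in\mathbb Z).$$
If $p$ has such a system of roots, then $\ker\theta$ is generated by the nonzerodivisor $p-[p^\flat]$.

**(F4)** Let $R$ be a Gorenstein local ring with system of parameters $\mathbf y=y_1,\dots,y_r$, and let $z$ generate the socle of $R/(\mathbf y)$. Let $N$ be a module on which $\mathbf y$ is a regular sequence. Then the map $R\to N$, $1\mapsto v$, is pure if and only if $zv\notin(\mathbf y)N$. Indeed, purity is tested on the injective hull $E=\varinjlim_l R/(y_1^l,\dots,y_r^l)$. Its socle is generated by the image of $z$, and $N/(\mathbf y)N\to E\otimes N$ is injective.

## 3. The exact power of $p$ dividing $f^t$

Let
$$S=\mathbb Z_p[[x_1,\dots,x_n]],\qquad f=\sum_{i=1}^nx_i^{d_i},\qquad \lambda=\sum_{i=1}^n\frac1{d_i}.$$
Rational powers of $p$ and $f$ are taken in $S^+$. They are defined up to roots of unity, which do not affect ideal membership.

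Fix a rational number $t\ge0$. For $j\ge0$ let $q_{ij}=\lfloor (p^j-1)/d_i\rfloor$, the largest integer $q$ with $d_iq<p^j$. Put
$$e_j(t)=\lfloor p^jt\rfloor-\sum_{i=1}^nq_{ij},\qquad c_j(t)=\max\{e_j(t),0\},\qquad \sigma(t)=\sum_{j\ge1}\frac{c_j(t)}{p^j}.$$
For $t=1-1/d_0$ these are the numbers in Theorem 2, because then $\lfloor p^jt\rfloor=p^j-1-\lfloor(p^j-1)/d_0\rfloor$. We usually omit $t$ from the notation. We have
$$\lfloor q_{i,j+1}/p\rfloor=q_{ij},\qquad e_{j+1}\le pe_j+p-1,\qquad \lim_{j\to\infty} e_j/p^j=t-\lambda. \tag{1}$$
The first identity holds because successive floor divisions commute. The inequality follows from it and from $\lfloor p^{j+1}t\rfloor\le p\lfloor p^jt\rfloor+p-1$. The limit shows that only finitely many $c_j$ are nonzero when $t<\lambda$.

**Proposition 4.** *Let $B$ be a perfectoid BCM $S^+$-algebra.*

- (a) *For every $h\ge1$ we have $f^t\in(p^{c_1/p+\dots+c_h/p^h},x_1,\dots,x_n)B$.*
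- (b) *If $t<\min\{1,\lambda\}$, then $f^t\notin(p^s,x_1,\dots,x_n)B$ for every rational $s>\sigma(t)$.*

*In particular, for $t<\min\{1,\lambda\}$ we have $f^t\notin(p,x_1,\dots,x_n)B$ if and only if $\sigma(t)<1$.*

We first find the multinomial coefficient needed for (b).

**Lemma 5.** *Let $t<\min\{1,\lambda\}$ and $C=\sum_{j\ge1}c_j$. For all large $k$,*
$$f^{\lceil p^kt\rceil}\notin(p^{C+1},x_1^{p^k},\dots,x_n^{p^k})S.$$

*Proof.* We have $e_0=0$. Let $\ell\ge1$ be least with $e_\ell<0$. By (1), $c_j=e_j$ for $j<\ell$ and $c_j=0$ for $j\ge\ell$. Since $e_{\ell-1}\ge0>e_\ell$,
$$\sum_i pq_{i,\ell-1}\le\lfloor p^\ell t\rfloor<\sum_iq_{i\ell}.$$
So we can choose integers $u_i$ with $pq_{i,\ell-1}\le u_i\le q_{i\ell}$ and $\sum_i u_i=\lfloor p^\ell t\rfloor$. At least one upper bound is strict, say $u_1<q_{1\ell}$. By (1), $\lfloor u_i/p\rfloor=q_{i,\ell-1}$ for all $i$.

Let $m=\lceil p^kt\rceil$. As $k\to\infty$, the number $m/p^{k-\ell}$ tends to $p^\ell t$ from above. Hence, for large $k$,
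$$m=p^{k-\ell}\lfloor p^\ell t\rfloor+r\qquad\text{with } 0\le r<p^{k-\ell}.$$
Put $m_1=p^{k-\ell}u_1+r$ and $m_i=p^{k-\ell}u_i$ for $i\ge2$. Then $\sum_i m_i=m<p^k$ and $d_im_i\le p^{k-\ell}d_iq_{i\ell}<p^k$.

It suffices to show that the coefficient of $\prod_i x_i^{d_im_i}$ in $f^m$ has $p$-adic valuation $C$. By Legendre's formula, this valuation is
$$v_p\Big(\frac{m!}{m_1!\cdots m_n!}\Big)=\sum_{j=1}^{k-1}\Big(\Big\lfloor\frac m{p^{k-j}}\Big\rfloor-\sum_i\Big\lfloor\frac{m_i}{p^{k-j}}\Big\rfloor\Big).$$
For $j\ge\ell$ the $j$-th term is zero, because $p^{k-j}$ divides $m_2,\dots,m_n$. For $j<\ell$ it is $\lfloor p^jt\rfloor-\sum_iq_{ij}=c_j$. ∎

*Proof of Proposition 4.* Choose all systems of $p$-power roots in $S^+$. With $A$ as in (F3), put, for $j\ge0$,
$$\theta_j=\theta\circ\varphi^j,\qquad \xi_j=\varphi^{-j}(p-[p^\flat]).$$
Then $\theta_j$ is surjective, and its kernel is generated by the nonzerodivisor $\xi_j$. We have $\theta_k(\xi_j)=p-p^{p^{k-j}}$, so
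$$\theta_k(\xi_j)=\text{unit}\cdot\begin{cases}p&\text{if }k>j,\\ p^{1/p^{j-k}}&\text{if }k<j.\end{cases}\tag{2}$$
Let $X_i=[x_i^\flat]$ and $M=A/(X_1,\dots,X_n)$. The map $\theta_j$ induces an isomorphism
$$M/\xi_jM\cong B_j:=B/(x_1^{p^j},\dots,x_n^{p^j})B.$$
Since $B$ is BCM, $p$ is a nonzerodivisor on $B_j$.

**Step 1. If $i\ne j$ and $c\ge0$, then $\xi_i$ acts injectively on $M/\xi_j^cM$.**

Take Koszul homology with respect to $X_1,\dots,X_n$ of the exact sequence
$$0\to A\xrightarrow{\ \xi_j\ }A\xrightarrow{\ \theta_j\ }B\to0.$$
Since $H_1(x_1^{p^j},\dots,x_n^{p^j};B)=0$, the element $\xi_j$ acts injectively on $M$. So $M/\xi_j^cM$ has a finite filtration whose quotients are isomorphic to $B_j$. By (2), $\xi_i$ acts on $B_j$ as a divisor of $p$, hence injectively.

**Step 2. Proof of (a).**

Write $t=a/b$ with integers $a\ge0$ and $b\ge1$. Let $Y=[(f^{1/b})^\flat]$ and $Z=Y^a$, so that $\theta_j(Z)=f^{p^jt}$. The element $Y^b-\sum_iX_i^{d_i}$ lies in $\ker\theta=\xi_0A$, and $\varphi^j(Z)=Y^{ap^j}$ is a multiple of $(Y^b)^{\lfloor p^jt\rfloor}$. Hence
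$$\varphi^j(Z)\in(\xi_0,X_1^{d_1},\dots,X_n^{d_n})^{\lfloor p^jt\rfloor}\subseteq(\xi_0^{c_j},X_1^{p^j},\dots,X_n^{p^j}).$$
The inclusion is the pigeonhole principle: if a product of $\lfloor p^jt\rfloor$ generators uses each $X_i^{d_i}$ at most $q_{ij}$ times, it uses $\xi_0$ at least $c_j$ times.

Applying $\varphi^{-j}$, we find that $\xi_j^{c_j}$ divides $Z$ in $M$, for every $j$. By Step 1 these factors can be extracted one after another. So for each $h$ there is $U\in M$ with
$$Z=\xi_1^{c_1}\cdots\xi_h^{c_h}\,U\quad\text{in }M. \tag{3}$$
Applying $\theta_0$ and using (2), we obtain
$$f^t=\text{unit}\cdot p^{c_1/p+\dots+c_h/p^h}\,\theta_0(U)\quad\text{in }B_0. \tag{4}$$
This proves (a).

**Step 3. Proof of (b).**

Suppose that $f^t\in p^sB_0$ with $s>\sigma$. Take $h$ so large that $c_j=0$ for $j>h$ and $p^{-h}\le s-\sigma$. Cancelling the nonzerodivisor $p^\sigma$ in (4) gives
$$\theta_0(U)\in p^{1/p^h}B_0=\theta_0(\xi_h)B_0.$$
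Thus $U\in(\xi_0,\xi_h)M$. With $C=\sum_{j\ge1} c_j$, equation (3) now gives
$$Z\in(\xi_0,\dots,\xi_h)^{C+1}M.$$
Apply $\theta_k$ for $k>h$. By (2), we get $f^{p^kt}\in p^{C+1}B_k$. Since $f^{p^kt}$ divides $f^{\lceil p^kt\rceil}\in S$, fact (F2) gives
$$f^{\lceil p^kt\rceil}\in(p^{C+1},x_1^{p^k},\dots,x_n^{p^k})S\qquad\text{for all }k>h.$$
This contradicts Lemma 5. ∎

## 4. Proof of Theorem 2

Write $R=S[x_0]/(x_0^{d_0}+f)$. The nonunit $f$ is squarefree in $S$. Indeed, a repeated prime factor would divide both partial derivatives $d_1x_1^{d_1-1}$ and $d_2x_2^{d_2-1}$. It would therefore be $p$, which does not divide $f$. By Eisenstein's criterion $R$ is a domain, and we identify $R^+$ with $S^+$.

The ring $R$ is Gorenstein of dimension $n+1$. Let
$$\mathfrak n=(p,x_1,\dots,x_n)S,\qquad z=x_0^{d_0-1},\qquad t=1-1/d_0.$$
Then $z$ generates the socle of $R/\mathfrak nR$, and $z=f^t$ up to a root of unity. The condition $\sum_{i=0}^n1/d_i>1$ says that $t<\lambda$.

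The next lemma handles the remaining range $t\ge\lambda$. It is a known statement of Briançon–Skoda type (compare [RS] and [Ya, Corollary 2.10]). We prove it directly by the usual method of colon capturing in a Rees algebra.

**Lemma 6.** *If $\sum_{i=0}^n1/d_i\le1$, then $z\in\mathfrak nR^+$.*

*Proof.* Let $D=d_0\cdots d_n$ and $w_i=D/d_i$. Let $T$ be the localization of
$$R[\,x_i\tau^k: 0\le i\le n,\ 0\le k\le w_i\,]\subseteq R[\tau]$$
at the maximal ideal generated by $p$ and the listed elements $x_i\tau^k$. It is an excellent local domain. Setting $\tau=0$ gives a surjection $\rho\colon T\to R$ with nonzero kernel, so $\dim T\ge n+2$. Put
$$b_i=x_i\tau^{w_i}\quad(0\le i\le n),\qquad g_1=x_1,\qquad g_{i+1}=x_{i+1}-b_i\quad(1\le i<n).$$

We claim that $p,g_1,\dots,g_n,b_n$ is a system of parameters of $T$. Work modulo a prime containing these $n+2$ elements. Then $x_1=0$. If $x_i=0$ with $1\le i<n$, the relations
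$$x_{i+1}=b_i,\qquad x_{i+1}^{d_{i+1}}b_i^{d_i}=x_i^{d_i}b_{i+1}^{d_{i+1}}$$
give $x_{i+1}=b_i=0$. So $x_i=b_i=0$ for all $i\ge1$. The equations $\sum_ix_i^{d_i}=\sum_ib_i^{d_i}=0$ give $x_0=b_0=0$. Finally, $(x_i\tau^k)^{w_i}=x_i^{w_i-k}b_i^k=0$. The prime is therefore maximal, which proves the claim.

The hypothesis says that $w_1+\dots+w_n\le(d_0-1)w_0$. Hence $z\tau^k\in T$ for $0\le k\le w_1+\dots+w_n$. The telescoping identity
$$zb_n=\sum_{i=1}^ng_i\cdot z\tau^{w_i+\dots+w_n}$$
shows that $zb_n\in(g_1,\dots,g_n)T$. By (F1), $z\in(p,g_1,\dots,g_n)T^+$. By lying over, $\rho$ extends to a ring map $T^+\to R^+$. This map fixes $z$ and sends $g_i$ to $x_i$. ∎

*Proof of Theorem 2.*

(i)⇒(ii). The pure map $R\to\widehat{R^+}$ factors through $R^+$.

(ii)⇒(iii). Purity gives $z\notin\mathfrak nR^+$. Lemma 6 then gives $t<\lambda$. Since $p\in\mathfrak n$, we also have $f^t\notin\mathfrak n\widehat{R^+}$. Proposition 4 gives $\sigma<1$.

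(iii)⇒(i). Let $B$ be a perfectoid BCM $R^+$-algebra. It is also a BCM $S^+$-algebra, so $z\notin\mathfrak nB$ by Proposition 4. By (F4), $R\to B$ is pure. ∎

## 5. Fermat hypersurfaces

Let all $d_i$ equal $d$, and write $q_j=\lfloor(p^j-1)/d\rfloor$. Then $e_j=p^j-1-(n+1)q_j$. The condition $\sum_i1/d_i>1$ means $d\le n$, and in that case
$$e_j\le(p^j-1-dq_j)-q_j\le d-1-q_j. \tag{5}$$

*Proof of Corollary 3.* Assume $d\le n$. We show that $\sigma<1$ if and only if $pc_2+c_3<p^2$.

- If $d\le p$, then every $c_j$ is at most $p-1$ by (5), and almost all are zero. Both inequalities hold.
- If $d\ge p^2$, then $c_1=p-1$ and $c_2=p^2-1\ge p$. Both inequalities fail.
- If $p<d<p^2$, then $c_1=p-1$. For $j\ge4$ we have $q_j\ge p^2+1>d$, so $c_j=0$ by (5). Thus $\sigma=1-1/p+(pc_2+c_3)/p^3$, and the two inequalities are equivalent. ∎

*Proof of Theorem 1.* For part 1 it suffices, by Corollary 3, to show that $e_2,e_3\le p-1$. In case (a) this follows from (5). In case (b) we have $ad\le an\le p^2-1$. So $q_2\ge a$ and
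$$e_2\le p^2-1-a(n+1).$$

- In (i) and (iv), $a(n+1)\ge p^2-1$. So $e_2\le0$, and $e_3\le p-1$ by (1).
- In (ii) and (iii), $ad\le p^2-p\le a(n+1)$. So $e_2\le p-1$. Also $(p+1)ad\le p^3-p$, whence $q_3\ge(p+1)a$ and $e_3\le p^3-1-(p+1)(p^2-p)=p-1$.

Case 2(a) is contained in Corollary 3. For 2(b) and 2(c) it suffices to show that $e_2\ge p$.

- In 2(b), $e_2=p^2-1\ge p$.
- In 2(c), $(a+1)d\ge p^2$ gives $q_2\le a$. Since $a(n+1)\le p^2-p-1$, we get $e_2\ge p$. ∎

**Examples.** For $p=5$, Yamaguchi asks about $(d,n)=(21,21)$, $(21,22)$ and $(22,22)$ [Ya, Question 4.15]. The pairs $(c_2,c_3)$ are $(2,14)$, $(1,9)$ and $(1,9)$. In each case $5c_2+c_3<25$, so all three rings are BCM-regular.

For $p=7$ and $d=n=43$ we have $(c_2,c_3)=(4,34)$. This ring is not $+$-regular, a case that Theorem 1 does not cover.

## 6. A supplement on plus-pure thresholds

Proposition 4 also gives the other theorem in the introduction of [Ya]. Keep the notation of §3. The plus-pure threshold $\operatorname{ppt}(f)$ is the supremum of the rational $t\ge0$ for which the map $S\to S^+$, $1\mapsto f^t$, is pure [CPQST].

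**Corollary 7.** *We have*
$$\operatorname{ppt}(f)=\sup\{t\in\mathbb Q:\ 0\le t<\min\{1,\lambda\},\ \sigma(t)<1\}.$$

*Proof.* By (F1) and (F4), the map is pure exactly when $f^t\notin(p,x_1,\dots,x_n)\widehat{S^+}$. This condition is preserved when $t$ decreases. It fails for $t\ge1$. It also fails for $t>\lambda$, by Proposition 4(a), because then $\sigma(t)=\infty$ by (1). For $t<\min\{1,\lambda\}$, apply Proposition 4. ∎

Now let $\alpha=\alpha_1+\dots+\alpha_n\le1$ with $0\le\alpha_i\le1/d_i$. Write $\langle\gamma\rangle_j$ for the non-terminating base-$p$ expansion of $\gamma$ truncated after $j$ digits, with $\langle0\rangle_j=0$. When the $\alpha_i$ are added, the carry into the $j$-th digit is
$$\kappa_j=p^j\Big(\langle\alpha\rangle_j-\sum_i\langle\alpha_i\rangle_j\Big).$$
For rational $0\le t<\alpha$ we have $\lfloor p^jt\rfloor\le p^j\langle\alpha\rangle_j$ and $q_{ij}\ge p^j\langle\alpha_i\rangle_j$. Hence $e_j(t)\le\kappa_j$.

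If every $\kappa_j$ is at most $p-1$, then $\sigma(t)<1$, since it is a finite sum. So $\operatorname{ppt}(f)\ge\alpha$. This contains [Ya, Theorem 1.3], which assumes that every carry is at most $1$.

## References

[B] B. Bhatt, *Cohen–Macaulayness of absolute integral closures*, arXiv:2008.08070.

[BIM] B. Bhatt, S. Iyengar and L. Ma, *Regular rings and perfect(oid) algebras*, Comm. Algebra 47 (2019).

[BMP+] B. Bhatt, L. Ma, Z. Patakfalvi, K. Schwede, K. Tucker, J. Waldron and J. Witaszek, *Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic*, Publ. Math. IHÉS 138 (2023).

[BMS] B. Bhatt, M. Morrow and P. Scholze, *Integral $p$-adic Hodge theory*, Publ. Math. IHÉS 128 (2018).

[CPQST] H. Cai, S. Pande, E. Quinlan-Gallego, K. Schwede and K. Tucker, *Plus-pure thresholds of some cusp-like singularities in mixed characteristic*, arXiv:2501.07528.

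[H] D. J. Hernández, *$F$-invariants of diagonal hypersurfaces*, Proc. Amer. Math. Soc. 143 (2015).

[HH] M. Hochster and C. Huneke, *Infinite integral extensions and big Cohen–Macaulay algebras*, Ann. of Math. 135 (1992).

[MS] L. Ma and K. Schwede, *Singularities in mixed characteristic via perfectoid big Cohen–Macaulay algebras*, Duke Math. J. 170 (2021).

[RS] S. Rodríguez-Villalobos and K. Schwede, *The Briançon–Skoda theorem via weak functoriality of big Cohen–Macaulay algebras*, arXiv:2406.02433.

[Ya] T. Yamaguchi, *BCM-regularity of diagonal hypersurfaces and plus-pure thresholds in mixed characteristic*, arXiv:2605.22419.

[Yo1] S. Yoshikawa, *A criterion for perfectoid purity and the rationality of thresholds*, arXiv:2510.19319.

[Yo2] S. Yoshikawa, *Perfectoid splitting and global $+$-regularity for smooth hypersurfaces*, arXiv:2604.27270.
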